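\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,booktabs}
\usepackage[headings]{fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{localtwisttheorem}{Local Twisting Theorem}
\newtheorem*{paratwisttheorem}{Paramodular Twisting Theorem}
\newtheorem*{hecketheorem}{$L$-function Theorem}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\p}{\mathfrak p}
\newcommand{\OF}{{\mathfrak o}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\SSp}{{\rm Sp}}
\newcommand{\val}{{\rm val}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\para}{\Gamma^{\mathrm{para}}}
\newcommand{\TT}{\mathcal T_\chi}
\newcommand{\vp}[1]{\varpi^{-#1}}

\begin{document}

\title{A short proof of the paramodular twisting theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

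\begin{abstract}
Johnson-Leung and Roberts expressed the quadratic twist $S_k(\para(N))\to S_k(\para(Np^4))$ as a sum of fourteen families of slash operators, by means of a long series of Iwasawa decompositions. We give a short proof of their formula. The local twist is $q^{-6}$ times a signed sum of $q^5(q^2-1)^2$ cosets, and both the cosets and their signs can be read off from $2\times2$ minors. The formula then follows by counting. We correct a misprinted sign in its tenth term, and we include the consequences for Hecke operators and $L$-functions.
\end{abstract}
\maketitle

\section{Introduction}
Let $\chi$ be the Legendre symbol modulo an odd prime $p$. Up to a Gauss sum, the twist by $\chi$ of an elliptic cusp form $f$ of weight $k$ is
$$
\sum_{u\in(\Z/p\Z)^\times}\chi(u)\,f|_k\begin{bmatrix}1&u/p\\&1\end{bmatrix};
$$
see Proposition 3.64 of \cite{Sh}. In \cite{JR1}, Johnson-Leung and Roberts constructed a local operator $T_\chi$ that plays the same role for paramodular vectors. In \cite{JR2} they wrote the resulting map on Siegel paramodular forms in terms of the Borel subgroup and determined its effect on $L$-functions. Their formula has fourteen terms, and it underlies the computation of Fourier coefficients in \cite{JR3}.

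The only proof of the formula that we know is the original one \cite{JR2,JRA}. It cuts the four integrals defining $T_\chi$ into pieces, finds an Iwasawa decomposition on each piece, changes variables, and recombines the results. Most of the labor goes into the two integrals that contain a Weyl element $t_4$.

Here we never decompose those two integrals. We define a function $\xi$ with values in $\{0,\pm1\}$ from the rows and $2\times2$ minors of a symplectic matrix, and we show that $T_\chi$ is $q^{-6}$ times the sum of all cosets $g\,\GSp(4,\OF)$ with coefficients $\xi(g)$. In this description $t_4$ merely exchanges two rows. It remains to evaluate $\xi$ on the fourteen families, which takes one line of a table each, and to count. The paramodular invariance of the twist comes out of the same argument, so that from \cite{JR1,JR2} we use only definitions.

The evaluation of $\xi$ reveals a misprint: in the statement of the local theorem in the arXiv version of \cite{JR2}, the tenth term lacks a factor $\chi(-1)$. The factor is present in the first display of the proof given there. We state and prove the theorem with the factor restored, and we show that it is needed.

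The shortening is in Sections \ref{localsec} and \ref{lemmasec}. The passage from local to global in Sections \ref{autosec}--\ref{Lsec} is standard and follows \cite{JR2} in substance. That $T_\chi$ is a twisted average over the paramodular group is the idea behind its construction in \cite{JR1}. That paramodular groups of level $\p^{2j}$ are conjugate to subgroups of $\GSp(4,\OF)$ is noted in \cite{RS2}, and the use of minors to recognize cosets is as old as the theory of elementary divisors.

\section{Notation}\label{notationsec}
Throughout, $\GSp(4)$ is the similitude group of $J=\left[\begin{smallmatrix}&1_2\\-1_2&\end{smallmatrix}\right]$, with multiplier $\lambda$. For an invertible $2\times2$ matrix $P$ and a symmetric $2\times 2$ matrix $Q$, put
$$
A(P)=\begin{bmatrix}P&\\&{}^tP^{-1}\end{bmatrix},\qquad U(Q)=\begin{bmatrix}1&Q\\&1\end{bmatrix}.
$$

Let $E$ be a nonarchimedean local field of characteristic zero, with integers $\OF$, maximal ideal $\p=\varpi\OF$, and residue field of odd order $q$. Set $G^0=\{g\in\GSp(4,E):\lambda(g)\in\OF^\times\}$, $K=\GSp(4,\OF)$, and
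$$
\mathrm K(\p^j)=G^0\cap\begin{bmatrix}\OF&\OF&\p^{-j}&\OF\\\p^j&\OF&\OF&\OF\\\p^j&\p^j&\OF&\p^j\\\p^j&\OF&\OF&\OF\end{bmatrix}.
$$
In local statements, $\chi$ is a quadratic character of $E^\times$ of conductor $\p$, and $(\pi,V)$ is a smooth representation of $\GSp(4,E)$ that is trivial on the center. We write $V(0)$ for the $K$-fixed vectors, and $V(4,\chi)$ for the vectors on which $\mathrm K(\p^4)$ acts by $\chi\circ\lambda$.

To recall $T_\chi$, embed $\SL(2,E)$ in the rows and columns numbered $2$ and $4$, let $\tau=\diag(1,\vp1,1,\varpi)$, and let
$$
H(a,b,z)=\begin{bmatrix}1&-a\vp1&z\vp4&b\vp2\\&1&b\vp2&\\&&1&\\&&a\vp1&1\end{bmatrix},\qquad
t_4=\begin{bmatrix}&&-\vp4&\\&1&&\\\varpi^4&&&\\&&&1\end{bmatrix}.
$$
Let $\mathcal R\subset\SL(2,\OF)$ consist of the matrices $\left[\begin{smallmatrix}1&\\x&1\end{smallmatrix}\right]$ with $x\in\OF$ and $\left[\begin{smallmatrix}&1\\-1&\end{smallmatrix}\right]\left[\begin{smallmatrix}1&\\y&1\end{smallmatrix}\right]$ with $y\in\p$, with the measures $dx$ and $dy$. All measures on $E$ are additive and give $\OF$ volume $1$. For $v\in V(0)$ the definition is
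\begin{equation}\label{defeq}
\begin{gathered}
T_\chi(v)=\mathcal I(\OF)+\pi(t_4)\mathcal I(\p),\\
\mathcal I(\mathfrak a)=q^3\int_{\mathcal R}\int_{\mathfrak a}\int_{\OF^\times}\int_{\OF^\times}\chi(ab)\,\pi\big(\kappa H(a,b,z)\tau\big)v\,da\,db\,dz\,d\kappa.
\end{gathered}
\end{equation}
The two summands are (P1)+(P2) and (P3)+(P4) in Section 7 of \cite{JR2}. That section uses the antidiagonal symplectic form, and we have exchanged the last two coordinates to pass to $J$.

For a positive integer $M$, let $K_\ell(M)=\mathrm K(\ell^{\val_\ell(M)}\Z_\ell)$, defined as above for every prime $\ell$, and let $K(M)=\prod_\ell K_\ell(M)$. The paramodular group is $\para(M)=\SSp(4,\Q)\cap K(M)$, and $S_k(\para(M))$ is its space of cusp forms for the action
$$
(F|_kh)(Z)=\lambda(h)^k\det(CZ+D)^{-k}F\big((AZ+B)(CZ+D)^{-1}\big),\qquad h=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]\in\GSp(4,\R)^+.
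$$
Write $\para(M)\delta\para(M)=\bigsqcup\para(M)\delta_i$. The operator $F\mapsto\lambda(\delta)^{k-3}\sum F|_k\delta_i$ is called $T(1,1,\ell,\ell)$ when $\delta=\diag(1,1,\ell,\ell)$, and $T(1,\ell,\ell,\ell^2)$ when $\delta=\diag(1,\ell,\ell^2,\ell)$. Let $j=\val_\ell(M)$, and let $w_0$ be antidiagonal with entries $1,1,-1,-1$ from the top. The Atkin-Lehner element is $U_\ell=\gamma_\ell\,\diag(\ell^j,\ell^j,1,1)$, where $\gamma_\ell\in\SSp(4,\Z)$ is congruent to $w_0$ modulo $\ell^j$ and to $1$ modulo $M\ell^{-j}$.

We call $F$ an \emph{eigenform} if it is an eigenvector of these three operators for every $\ell$. Denote the eigenvalues by $\lambda_{F,\ell}$, $\mu_{F,\ell}$, $\varepsilon_{F,\ell}$. Dropping their subscripts, put
$$
P_{F,\ell}(X)=\begin{cases}
1-\lambda X+(\ell\mu+\ell^{2k-3}+\ell^{2k-5})X^2-\ell^{2k-3}\lambda X^3+\ell^{4k-6}X^4&\text{if }j=0,\\
1-(\lambda+\ell^{k-3}\varepsilon)X+(\ell\mu+\ell^{2k-3})X^2+\ell^{3k-5}\varepsilon X^3&\text{if }j=1,\\
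1-\lambda X+(\ell\mu+\ell^{2k-3})X^2&\text{if }j\geq2.
\end{cases}
$$
The completed $L$-functions $\Lambda(s,F)$ and $\Lambda(s,F,\chi)$ are $\prod_\ell P_{F,\ell}(\ell^{-s})^{-1}$ and $\prod_\ell P_{F,\ell}(\chi(\ell)\ell^{-s})^{-1}$, multiplied by the same gamma factor, which depends only on $k$. Here $\chi(p)=0$.

\section{Main results}\label{mainsec}
The three theorems below are those of \cite{JR2}, with the correction mentioned in the introduction. In the first two, $N$ and $k$ are positive integers, $p\nmid N$ is an odd prime, and $\chi$ is the Legendre symbol modulo $p$.

\begin{paratwisttheorem}
The operator $T_\chi$ at $p$ induces a linear map $\TT:S_k(\para(N))\to S_k(\para(Np^4))$, and
$$
\TT(F)=\sum_{i=1}^{14}p^{-d_i}\sum\chi(c)\,F|_k\,U(-Q)A(P^{-1}).
$$
The inner sums and the data $d_i,c,P,Q$ are those of the Local Twisting Theorem, with $\varpi=p$ and with representatives in $\Z$. Inverses of $p$-adic units in $Q$ are read as integer inverses modulo $p^4$.
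\end{paratwisttheorem}

\begin{hecketheorem}
Let $F\in S_k(\para(N))$.
\begin{enumerate}
\item If $\ell\neq p$ is prime, then
\begin{align*}
T(1,1,\ell,\ell)\TT(F)&=\chi(\ell)\,\TT(T(1,1,\ell,\ell)F),\\
T(1,\ell,\ell,\ell^2)\TT(F)&=\TT(T(1,\ell,\ell,\ell^2)F),\\
\TT(F)|_kU_\ell&=\chi(\ell)^{\val_\ell(N)}\,\TT(F|_kU_\ell).
\end{align*}
\item If $F$ is a new eigenform and $\TT(F)\neq0$, then $\TT(F)$ is a new eigenform of level $Np^4$. Its eigenvalues $(\lambda,\mu,\varepsilon)$ are
$$
\big(\chi(\ell)\lambda_{F,\ell},\ \mu_{F,\ell},\ \chi(\ell)^{\val_\ell(N)}\varepsilon_{F,\ell}\big)\ \text{ at }\ell\neq p,\qquad(0,\,-p^{2k-4},\,1)\ \text{ at }p,
$$
and $\Lambda(s,\TT(F))=\Lambda(s,F,\chi)$.
\end{enumerate}
\end{hecketheorem}

For the local statement, let $X_j$ be any set of representatives for $\OF/\p^j$. Let $X_j^\times$ be the set of units in $X_j$, and $X_j'$ the set of those units that are not $1$ modulo $\p$. We abbreviate $1-x$, $1-y$, $1-z$ to $\bar x$, $\bar y$, $\bar z$, and write
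\begin{equation}\label{PQeq}
P=\begin{bmatrix}\vp m&\\&\vp n\end{bmatrix}\begin{bmatrix}1&t\\&1\end{bmatrix},\qquad Q=\begin{bmatrix}Q_1&Q_2\\Q_2&Q_3\end{bmatrix}.
\end{equation}

\begin{localtwisttheorem}
For $v\in V(0)$ we have $T_\chi(v)\in V(4,\chi)$, and
\begin{equation}\label{fourteeneq}
T_\chi(v)=\sum_{i=1}^{14}q^{-d_i}\sum\chi(c)\,\pi\big(A(P)U(Q)\big)v,
\end{equation}
where the $i$th inner sum is specified by line $i$ of the following two tables.
\end{localtwisttheorem}
{\small
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{rrll}
\toprule
i&d_i&\text{range of summation}&c\\
\midrule
1&11&a,b,x\in X_3^\times,\ z\in X_4&ab\\
2&11&a,b\in X_3^\times,\ x,y\in X_3'&abxy\\
3&6&a\in X_2^\times,\ b\in X_3^\times,\ z\in X_1'&b\bar z\\
4&10&a\in X_4,\ b\in X_3^\times,\ x\in X_4^\times&b\\
5&9&a,b\in X_3^\times,\ x\in X_3&b\\
6&6&a,b\in X_2^\times,\ x\in X_1^\times&bx\\
7&7&a\in X_3^\times,\ b\in X_1^\times,\ z\in X_4&ab\\
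8&9&a,b\in X_3^\times,\ z\in X_3'&abz\bar z\\
9&6&a\in X_2^\times,\ b,x\in X_1^\times&b\\
10&6&a\in X_2^\times,\ b\in X_1^\times&b\\
11&10&a\in X_2^\times,\ b\in X_4^\times,\ x\in X_3,\ z\in X_4&ab\\
12&12&a\in X_4^\times,\ b\in X_3^\times,\ y\in X_4,\ z\in X_3'&abz\bar z\\
13&6&a\in X_2^\times,\ b\in X_3^\times,\ x\in X_1^\times&bx\\
14&6&a\in X_2^\times,\ b\in X_1^\times,\ x\in X_4&b\\
\bottomrule
\end{array}
$$
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{rcllll}
\toprule
i&(m,n)&t&Q_1&Q_2&Q_3\\
\midrule
1&(0,0)&-(a+xb)\vp1&z\vp4&b\vp2&x^{-1}\vp1\\
2&(1,0)&b\vp1&ab(1-x\bar y^{-1})\vp3&-a\vp2&ab^{-1}\bar x^{-1}\vp1\\
3&(1,0)&0&b\vp3&a\vp2&a^2b^{-1}z\vp1\\
4&(1,0)&x\vp2&(b\varpi-ax)\vp4&a\vp2&0\\
5&(1,0)&x\vp1&(b-ax)\vp3&a\vp2&0\\
6&(2,0)&0&b(1-x\varpi)\vp2&a\vp2&a^2b^{-1}\vp2\\
7&(0,1)&-a\vp2&z\vp4&b\vp1&0\\
8&(1,1)&b\vp2&-ab\bar z\vp3&a\vp1&0\\
9&(2,1)&a\vp1&-b\vp1&0&x\vp1\\
10&(2,2)&a\vp2&-b\vp1&0&0\\
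11&(0,-1)&b\vp1&z\vp4&(xb+a\varpi)\vp3&-x\vp2\\
12&(1,-1)&a\vp1&a(b\bar z\varpi-y)\vp4&y\vp3&-a^{-1}(y+b\varpi)\vp2\\
13&(2,-1)&0&b\bar x\vp1&a\vp2&a^2b^{-1}\vp3\\
14&(2,-2)&0&-b\vp1&a\vp2&x\vp4\\
\bottomrule
\end{array}
$$}

Line $i$ is the term $T_\chi^i$ of \cite{JR2}, except that $T_\chi^{10}$ is printed there with $Q_1=+b\vp1$. We return to this at the end of Section \ref{localsec}.

\section{Automorphic forms}\label{autosec}
Let $\mathcal A_k$ be the space of cusp forms on $\GSp(4,\A)$ with trivial central character that are holomorphic of weight $k$ at infinity. The group $\GSp(4,\A_f)$ acts on it by right translation, written $\pi$, and $\mathcal A_k$ is an orthogonal sum of irreducible admissible representations. We use the usual dictionary (see \cite{AS} and, for paramodular level, \cite{Sc}): there is an isomorphism $F\mapsto\Phi_F$ from $S_k(\para(M))$ onto the $K(M)$-fixed vectors of $\mathcal A_k$, characterized by
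$$
\Phi_F(h)=(F|_kh)(i1_2),\qquad h\in\GSp(4,\R)^+.
$$
A $K(M)$-fixed vector is determined by its restriction to $\GSp(4,\R)^+$, by strong approximation.

Suppose that $\delta\in\GSp(4,\Q)$ has positive multiplier and lies in $K_{\ell'}(M)$ for all primes $\ell'\neq\ell$. Left invariance under $\delta$ gives
\begin{equation}\label{slasheq}
\big(\pi(\delta_\ell^{-1})\Phi_F\big)(h)=\Phi_F(\delta_\infty h)=(F|_k\delta h)(i1_2),\qquad h\in\GSp(4,\R)^+.
\end{equation}

As in \cite{RS1}, let $T_{0,1}$ and $T_{1,0}$ be the local Hecke operators given by the $K_\ell(M)$-double cosets of $\diag(\ell,\ell,1,1)$ and $\diag(\ell^2,\ell,1,\ell)$. Let $u_\ell=w_0\,\diag(\ell^j,\ell^j,1,1)\in\GSp(4,\Q_\ell)$, with $j=\val_\ell(M)$, be the local Atkin-Lehner element.

\begin{lemma}\label{heckelemma}
Under $F\mapsto\Phi_F$, the operators $T(1,1,\ell,\ell)$, $T(1,\ell,\ell,\ell^2)$ and $|_kU_\ell$ become $\ell^{k-3}T_{0,1}$, $\ell^{2k-6}T_{1,0}$ and $\pi(u_\ell)$.
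\end{lemma}
\begin{proof}
Write $\Gamma=\para(M)$ and $K_\ell=K_\ell(M)$. Let $\Gamma\delta\Gamma=\bigsqcup\Gamma\delta_i$ be one of the two double cosets of Section \ref{notationsec}. Each $\delta_i$ lies in $K_{\ell'}$ for $\ell'\neq\ell$, so the cosets $K_\ell\delta_i$ are distinct. They fill $K_\ell\delta K_\ell$, because $\Gamma$ is dense in $K_\ell\cap\SSp(4,\Q_\ell)$, and the diagonal elements of $K_\ell$ commute with $\delta$ and realize every unit multiplier. Now sum \eqref{slasheq} over the $\delta_i$. For the last operator, apply \eqref{slasheq} to $U_\ell\in K_\ell u_\ell$ and note that $u_\ell^2$ is central.
\end{proof}

\section{Proof of the Paramodular Twisting Theorem}
\begin{proof}[Proof of the Paramodular Twisting Theorem]
Let $\bm\chi=\prod\bm\chi_\ell$ be the quadratic character of $\Q^\times\backslash\A^\times$ that agrees with $\chi$ on $\Z_p^\times$ and is unramified at the other primes. Then $\bm\chi_\ell(\ell)=\chi(\ell)$ for $\ell\neq p$. Multiplication by $\bm\chi\circ\lambda$ preserves $\mathcal A_k$ and does not change values on $\GSp(4,\R)^+$. By the Local Twisting Theorem, $(\bm\chi\circ\lambda)\cdot T_{\bm\chi_p}\Phi_F$ is fixed by $K(Np^4)$. The induced map is therefore defined by
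\begin{equation}\label{inducedeq}
\Phi_{\TT(F)}=(\bm\chi\circ\lambda)\cdot T_{\bm\chi_p}\Phi_F.
\end{equation}
In \eqref{fourteeneq}, replacing inverses by integer inverses modulo $p^4$ changes $Q$ by a matrix over $\Z_p$, and so leaves each summand unchanged. After this, $P$ is upper triangular in $\GL(2,\Z[1/p])$ and $Q$ has entries in $\Z[1/p]$. Hence $\delta=U(-Q)A(P^{-1})$ lies in $K_\ell(N)$ for all $\ell\neq p$, and \eqref{slasheq} turns \eqref{fourteeneq} into the asserted formula.
\end{proof}

\section{Proof of the $L$-function Theorem}\label{Lsec}
We need the following results of Roberts and Schmidt (\cite{RS1}, Sections 2.4 and 7.5). Let $\sigma$ be an irreducible admissible representation of $\GSp(4,\Q_\ell)$ with trivial central character and a nonzero paramodular vector, and let $\ell^{N_\sigma}$ be the least level of such a vector. The fixed space of that level is a line, and all paramodular vectors are linear combinations of its images under level raising operators. Let $\lambda_\sigma,\mu_\sigma,\varepsilon_\sigma$ be the eigenvalues of $T_{0,1},T_{1,0},u_\ell$ on the line. If $\sigma$ is not supercuspidal and has $L$-parameter $\varphi$, then
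\begin{equation}\label{RSeq}
\begin{aligned}
\varepsilon(s,\varphi)&=\varepsilon_\sigma\ell^{-N_\sigma(s-1/2)},\\
L(s,\varphi)^{-1}&=1-\lambda_\sigma\ell^{-3/2-s}+(\ell^{-2}\mu_\sigma+1)\ell^{-2s}\qquad\text{if }N_\sigma\geq2.
\end{aligned}
\end{equation}
The global new space is the orthogonal complement of the images of the level raising operators \cite{RS2}. Thus a form $F$ of level $M$ is new exactly when $\Phi_F$ is a sum of $K(M)$-fixed vectors in irreducible subrepresentations $\otimes\pi_\ell$ of $\mathcal A_k$ with $N_{\pi_\ell}=\val_\ell(M)$ for all $\ell$.

\begin{proof}[Proof of the $L$-function Theorem]
For $\ell\neq p$, translation by $g\in\GSp(4,\Q_\ell)$ commutes with $T_{\bm\chi_p}$ and multiplies $\bm\chi\circ\lambda$ by $\chi(\ell)^{\val_\ell(\lambda(g))}$. For the elements making up $T_{0,1}$, $T_{1,0}$ and $u_\ell$, the exponent is $1$, $2$ and $\val_\ell(N)$. So (1) follows from \eqref{inducedeq} and Lemma \ref{heckelemma}.

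For (2), decompose $\Phi_F$ as above. By \eqref{inducedeq}, $\Phi_{\TT(F)}$ is a sum of nonzero $K(Np^4)$-fixed vectors in representations $\otimes(\bm\chi_\ell\pi_\ell)$. For $\ell\neq p$ the twist is unramified and does not alter the minimal level. Since $\pi_p$ is unramified, $\sigma=\bm\chi_p\pi_p$ has parameter
$$
\varphi=\bm\chi_p\nu_1\oplus\bm\chi_p\nu_1^{-1}\oplus\bm\chi_p\nu_2\oplus\bm\chi_p\nu_2^{-1}
$$
with $\nu_1,\nu_2$ unramified. Hence $L(s,\varphi)=1$ and $\varepsilon(s,\varphi)=(\chi(-1)p^{1-2s})^2$. By \eqref{RSeq}, $N_\sigma=4$ and $(\lambda_\sigma,\mu_\sigma,\varepsilon_\sigma)=(0,-p^2,1)$. It follows that $\TT(F)$ is new. Lemma \ref{heckelemma} gives its eigenvalues at $p$, and (1) gives the others. Substituting them yields $P_{\TT(F),\ell}(X)=P_{F,\ell}(\chi(\ell)X)$ for every $\ell$, both sides being $1$ when $\ell=p$.
\end{proof}

\section{Proof of the Local Twisting Theorem}\label{localsec}
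Let $e_1,\dots,e_4$ be the standard row vectors, and put $e_{ij}=e_i\wedge e_j$. A vector, bivector or matrix is \emph{primitive} if its coordinates lie in $\OF$ and are not all in $\p$. Congruences are modulo $\p$ unless another modulus is named.

Let $D=\diag(\varpi^4,\varpi^2,1,\varpi^2)$, a similitude with multiplier $\varpi^4$. For $g\in G^0$, let $\rho_1,\dots,\rho_4$ be the rows of $Dg$, and set
$$
L_1=\OF\rho_1+\OF\rho_3,\qquad L_2=\OF\rho_2+\OF\rho_4.
$$
We call $g$ \emph{good} if $Dg$ is integral and there are $r\in L_1$ and $s\in L_2$ such that
$$
r,\qquad s,\qquad\omega=\vp2\rho_1\wedge\rho_3,\qquad\sigma=\vp1r\wedge s
$$
are all primitive. The theorem rests on four lemmas, which are proved in Section \ref{lemmasec}.

\begin{lemma}\label{signlemma}
If $g$ is good, then any primitive $r\in L_1$ and $s\in L_2$ satisfy the definition, and
$$
\sigma\equiv\alpha\omega,\qquad s\equiv\beta r
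$$
for some units $\alpha,\beta$. The sign $\xi(g)=\chi(\alpha\beta)$ is independent of $r$ and $s$. If we set $\xi(g)=0$ when $g$ is not good, then
$$
\xi(\gamma g\gamma')=\chi(\lambda(\gamma))\,\xi(g)\qquad\text{for }\gamma\in\mathrm K(\p^4),\ g\in G^0,\ \gamma'\in K.
$$
\end{lemma}

\begin{lemma}\label{kernellemma}
There are exactly $q^5(q^2-1)^2$ good cosets in $G^0/K$, and for $v\in V(0)$,
\begin{equation}\label{kerneleq}
T_\chi(v)=q^{-6}\sum_{gK\in G^0/K}\xi(g)\,\pi(g)v.
\end{equation}
\end{lemma}

\begin{lemma}\label{valuelemma}
Every matrix $g=A(P)U(Q)$ in \eqref{fourteeneq} is good, and $\xi(g)=\chi(c)$.
\end{lemma}

\begin{lemma}\label{fiberlemma}
A coset $gK$ occurs in at most one of the fourteen sums in \eqref{fourteeneq}, and it occurs at most $q^{d_i-6}$ times in the $i$th sum.
\end{lemma}

\begin{proof}[Proof of the Local Twisting Theorem]
Lemmas \ref{signlemma} and \ref{kernellemma} show that $T_\chi(v)\in V(4,\chi)$. By Lemmas \ref{valuelemma} and \ref{fiberlemma}, the right side of \eqref{fourteeneq} equals
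$$
q^{-6}\sum_{gK\text{ good}}f(gK)\,\xi(g)\,\pi(g)v,\qquad 0\leq f(gK)\leq1,
$$
where each occurrence of $gK$ in the $i$th sum contributes $q^{6-d_i}$ to $f(gK)$. Counting the ranges of summation, the $i$th sum contributes $(q-1)^2f_i$ to $\sum f(gK)$, where
\begin{gather*}
f_1=q^5(q-1),\quad f_7=q^5,\quad f_{11}=q^7;\\
f_2=q^3(q-2)^2,\quad f_3=f_8=q^3(q-2),\quad f_4=q^5,\quad f_5=q^4,\quad f_{12}=q^5(q-2);\\
f_6=q^2(q-1),\quad f_9=q(q-1),\quad f_{10}=q,\quad f_{13}=q^3(q-1),\quad f_{14}=q^5.
\end{gather*}
The three lines add up to $q^7+q^6$, $q^6-q^4$ and $q^5+q^4$. Hence $\sum f(gK)=q^5(q^2-1)^2$, which is the number of good cosets. So $f(gK)=1$ for every good coset, and \eqref{fourteeneq} is \eqref{kerneleq}.
\end{proof}

Replacing $Q_1=-b\vp1$ by $b\vp1$ in line 10 multiplies the tenth sum by $\chi(-1)$. Let $V$ be compactly induced from the trivial character of $E^\times K$, and let $v$ be the characteristic function of $E^\times K$. Then the vectors $\pi(g)v$ for $gK\in G^0/K$ are linearly independent, so the tenth sum is nonzero. The correction is therefore necessary when $\chi(-1)=-1$.

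\section{Proofs of the lemmas in the local calculation}\label{lemmasec}
\begin{proof}[Proof of Lemma \ref{signlemma}]
Write $\langle x,y\rangle=xJ\,{}^ty$. Since $Dg$ is a similitude with multiplier in $\p^4$,
$$
\langle L_1,L_2\rangle=0,\qquad\langle L_1,L_1\rangle\subset\p^4,\qquad\rho_1\wedge\rho_3+\rho_2\wedge\rho_4\equiv0\pmod{\p^4}.
$$
Let $g$ be good. Then both $\rho_1\wedge\rho_3$ and $\rho_2\wedge\rho_4$ vanish modulo $\p^2$. Completing $r$ and $s$ to bases of $L_1$ and $L_2$, we find
\begin{equation}\label{latticeeq}
L_1=\OF r+\OF\varpi^2u,\qquad L_2\subset\OF s+\varpi^2\OF^4,
\end{equation}
for some $u\in\OF^4$ with $r\wedge u=\omega$. Since $r\wedge s\equiv0$, we also have $s=\beta r+\varpi w$ with $\beta\in\OF^\times$ and $w\in\OF^4$, and then $r\wedge w=\sigma$. Now
$$
\langle r,w\rangle=0,\qquad\langle r,u\rangle\in\p^2,\qquad\varpi\langle u,w\rangle=\beta\langle r,u\rangle\in\p^2.
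$$
Thus $r,u,w$ span an isotropic subspace modulo $\p$, and its dimension is at most two. So the primitive bivectors $r\wedge u$ and $r\wedge w$ are proportional modulo $\p$, which gives $\alpha$.

By \eqref{latticeeq}, any other primitive vectors of $L_1$ and $L_2$ are congruent modulo $\p^2$ to $c_1r$ and $c_2s$, with $c_1,c_2$ units. Using them multiplies $\sigma$ and $\alpha$ by $c_1c_2$, and $\beta$ by $c_2/c_1$, modulo $\p$. This leaves $\chi(\alpha\beta)$ unchanged.

Right multiplication by $\gamma'\in K$ applies one automorphism of $\OF^4$ to all the rows, so it preserves goodness, $\alpha$ and $\beta$. Let $\gamma\in\mathrm K(\p^4)$. The matrix $D\gamma D^{-1}$ is integral, and its entries linking the indices $\{1,3\}$ with $\{2,4\}$ lie in $\p^2$. Its two remaining $2\times2$ blocks therefore have determinant congruent to $\lambda(\gamma)$. Replacing $g$ by $\gamma g$ does not change the images of $L_1$ and $L_2$ modulo $\p^2$. So we may keep $r$ and $s$ modulo $\p^2$, and hence $\beta$ and $\sigma$ modulo $\p$. All rows of $Dg$ are multiples of $r$ modulo $\p$, so $\rho_i\wedge\rho_j\equiv0$ for all $i,j$. It follows that $\rho_1\wedge\rho_3$ is multiplied by $\lambda(\gamma)$ modulo $\p^3$. Thus $\gamma g$ is good, and $\alpha$ is divided by $\lambda(\gamma)$. Applying this to $\gamma^{-1}$ and $\gamma'^{-1}$ covers the case when $g$ is not good.
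\end{proof}

\begin{proof}[Proof of Lemma \ref{kernellemma}]
Let $\mathcal X$ be the set of good cosets with $\rho_3$ primitive, and $\mathcal Y$ the set of good cosets with $\rho_1$ not primitive. Then $\mathcal Y\subset\mathcal X$. The element $t_4\in\mathrm K(\p^4)$ preserves $\xi$ and replaces $(\rho_1,\rho_3)$ by $(-\rho_3,\rho_1)$. So the set of all good cosets is $\mathcal X\sqcup t_4\mathcal Y$. By \eqref{defeq}, it suffices to count $\mathcal X$ and $\mathcal Y$ and to prove
\begin{equation}\label{XYeq}
\mathcal I(\OF)=q^{-6}\sum_{gK\in\mathcal X}\xi(g)\pi(g)v,\qquad\mathcal I(\p)=q^{-6}\sum_{gK\in\mathcal Y}\xi(g)\pi(g)v.
\end{equation}

The matrices $H(a,b,z)$ with $a,b,z\in E$ form a Heisenberg group $\mathcal H$, which is normalized by $\SL(2,E)$ and has Haar measure $da\,db\,dz$. Every coset in $G^0/K$ has a representative $A(P)U(Q)$ as in \eqref{PQeq}, and for it $\rho_3=\varpi^me_3$. A coset in $\mathcal X$ has $m=0$, so it has a representative in $\mathcal Hh$ with $h\in\SL(2,E)$, and it determines $h\,\SL(2,\OF)$.

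For this representative, the nonzero coordinates of $\vp1\rho_3\wedge\rho_2$ and $\vp1\rho_3\wedge\rho_4$ are, up to sign, the nonzero entries of $\varpi h$. Taking $r=\rho_3$ and using \eqref{latticeeq}, we see that $\varpi h$ is primitive. By elementary divisors, $h\in\kappa\tau\,\SL(2,\OF)$ for a unique class $\kappa\in\SL(2,\OF)/\Gamma_0(\p^2)$, where $\Gamma_0(\p^2)$ is the subgroup that is upper triangular modulo $\p^2$. There are $q(q+1)$ such classes, and each meets $\mathcal R$ in a set of measure $q^{-2}$.

Fix $\kappa\in\SL(2,\OF)$. We must decide which cosets $\kappa H(a,b,z)\tau K$ are good. The factor $\kappa$ changes none of $\xi$, $\rho_1$, $\rho_3$, so we may drop it. We have
$$
DH(a,b,z)\tau=\begin{bmatrix}\varpi^4&-a\varpi^2&z&b\varpi^3\\0&\varpi&b&0\\0&0&1&0\\0&0&a\varpi&\varpi^3\end{bmatrix},\qquad\omega=\varpi^2e_{13}-ae_{23}-b\varpi e_{34}.
$$
If the coset is good, integrality gives $b,z\in\OF$. Then $a$ is a unit because $\omega$ is primitive, and $b$ is a unit because $L_2$ contains a primitive vector. Conversely, under these conditions take $r=\rho_3$ and $s=\rho_2$. Then $s\equiv br$, $\sigma=-e_{23}$ and $\omega\equiv-ae_{23}$, so the coset is good with sign $\chi(ab)$. It lies in $\mathcal Y$ exactly when $z\in\p$.

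These are the domains and the signs in \eqref{defeq}. The stabilizer of $\tau K$ in $\mathcal H$ is given by $a\in\p^2$, $b\in\p$, $z\in\p^4$, and has volume $q^{-7}$. Each coset thus receives the weight $q^3q^{-2}q^{-7}=q^{-6}$, which proves \eqref{XYeq}. Finally,
$$
|\mathcal X|=q(q+1)\,q^7(1-q^{-1})^2,\qquad|\mathcal Y|=q^{-1}|\mathcal X|,
$$
and the sum of these is $q^5(q^2-1)^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{valuelemma}]
For $g=A(P)U(Q)$ as in \eqref{PQeq}, put $R=Q_1+tQ_2$ and $S=Q_2+tQ_3$. Then
\begin{align*}
\rho_1&=\varpi^{4-m}(1,t,R,S),&\rho_2&=\varpi^{2-n}(0,1,Q_2,Q_3),\\
\rho_3&=\varpi^m(0,0,1,0),&\rho_4&=\varpi^{2+n}(0,0,-t,1).
\end{align*}
Therefore $\omega=\varpi^2(e_{13}+te_{23}-Se_{34})$, and
\begin{align*}
\vp1\rho_1\wedge\rho_2&=\varpi^{5-m-n}\big(e_{12}+Q_2(e_{13}-e_{24})+Q_3e_{14}-Q_1e_{23}+\det(Q)e_{34}\big),\\
\vp1\rho_1\wedge\rho_4&=\varpi^{5-m+n}\big(e_{14}-t(e_{13}-e_{24})-t^2e_{23}+(R+tS)e_{34}\big),\\
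\vp1\rho_3\wedge\rho_2&=\varpi^{1+m-n}(Q_3e_{34}-e_{23}),\\
\vp1\rho_3\wedge\rho_4&=\varpi^{1+m+n}e_{34}.
\end{align*}
Substitute the data of Section \ref{mainsec}, taking for $(r,s)$ the pair of rows named in the table below. In every line the four rows, $\omega$ and $\sigma$ are integral. The columns for $R$ and $S$ are exact, with $*$ denoting an element of $\OF$, and the last five columns are modulo $\p$.
{\footnotesize
$$
\renewcommand{\arraystretch}{1.3}\setlength{\arraycolsep}{3.5pt}
\begin{array}{rcccccccc}
\toprule
i&\varpi^{4-m}R&\varpi^2S&(r,s)&r&s&\omega&\sigma&\alpha\beta\\
\midrule
1&*&-a/x&\rho_3,\rho_2&e_3&be_3&\frac axe_{34}&\frac1xe_{34}&b/a\\
2&-abx/\bar y&ax/\bar x&\rho_1,\rho_2&-\frac{abx}{\bar y}e_3&-ae_3&-\frac{ax}{\bar x}e_{34}&-\frac{a^2xy}{\bar x\bar y}e_{34}&ay/(bx)\\
3&b&a&\rho_1,\rho_2&be_3&ae_3&-ae_{34}&-a^2\bar ze_{34}&a^2\bar z/b\\
4&b&a&\rho_1,\rho_4&be_3&-xe_3&xe_{23}-ae_{34}&-x\omega&x^2/b\\
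5&b&a&\rho_1,\rho_2&be_3&ae_3&-ae_{34}&-a^2e_{34}&a^2/b\\
6&b(1-x\varpi)&a&\rho_1,\rho_2&be_3+ae_4&\frac abr&-ae_{34}&-a^2xe_{34}&a^2x/b\\
7&*&b\varpi&\rho_3,\rho_2&e_3&be_3&-ae_{23}&-e_{23}&b/a\\
8&abz&a\varpi&\rho_1,\rho_2&abze_3&ae_3&be_{23}&ab\bar ze_{23}&a\bar z/(bz)\\
9&-b\varpi&ax&\rho_1,\rho_2&axe_4&xe_4&-axe_{34}&-bxe_{34}&b/a^2\\
10&-b\varpi&0&\rho_1,\rho_2&ae_2&e_2&ae_{23}&be_{23}&b/a^2\\
11&*&a&\rho_3,\rho_4&e_3&-be_3&-ae_{34}&e_{34}&b/a\\
12&ab\bar z&-b&\rho_1,\rho_4&ab\bar ze_3&-ae_3&be_{34}&-abze_{34}&az/(b\bar z)\\
13&b\bar x\varpi&a&\rho_1,\rho_2&ae_4&\frac{a^2}be_4&-ae_{34}&-a^2xe_{34}&a^2x/b\\
14&-b\varpi&a&\rho_1,\rho_4&ae_4&e_4&-ae_{34}&-be_{34}&b/a^2\\
\bottomrule
\end{array}
$$}%
In line 2, the value of $\det(Q)$ comes from $\bar y-x-\bar x\bar y=-xy$. In each line $r,s,\omega,\sigma$ are primitive, and $\alpha\beta$ is $c$ times the square of a unit.
\end{proof}

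\begin{proof}[Proof of Lemma \ref{fiberlemma}]
Suppose that $A(P)U(Q)K=A(P')U(Q')K$, with both matrices as in \eqref{PQeq}. Put $B=P'^{-1}P$. Then $A(B^{-1})U(Q'-BQ\,{}^tB)\in K$, so $(m',n')=(m,n)$, $t-t'\in\OF$, and
$$
Q'\equiv\begin{bmatrix}1&t-t'\\&1\end{bmatrix}Q\begin{bmatrix}1&\\t-t'&1\end{bmatrix}\pmod\OF.
$$
This gives three rules.
\begin{enumerate}
\item[(a)] The coset determines $m$ and $n$, and it determines $t$ and $Q_3$ modulo $\OF$.
\item[(b)] The coset and the exact value of $t$ determine $Q$ modulo $\OF$.
\item[(c)] The coset and the exact value of $Q_3$ determine $S=Q_2+tQ_3$ modulo $\OF$.
\end{enumerate}

Only lines 2 to 5 share a pair $(m,n)$. In lines 2 and 3 we have $Q_3\notin\OF$, with $t\notin\OF$ and $t\in\OF$ respectively. In lines 4 and 5 we have $Q_3=0$, with $t\notin\p^{-1}$ and $t\in\p^{-1}$ respectively. By (a), no coset occurs in two lines.

Now fix a coset and a line, and choose the parameters one at a time, in the order shown below. An entry such as $Q_2\to a\,(2)$ means that, once the earlier parameters are chosen, the rules determine $Q_2$ modulo $\OF$, and this determines $a$ modulo $\p^2$. A parameter that ranges in $X_j$ and is known modulo $\p^l$ has at most $q^{j-l}$ values. The last column is the product of these bounds.
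{\small
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{rllllc}
\toprule
i&\multicolumn{4}{c}{\text{order of choice}}&\text{bound}\\
\midrule
1&Q_3\to x\,(1)&S\to a\,(2)&t\to b\,(1)&Q_1\to z\,(4)&q^5\\
2&t\to b\,(1)&Q_2\to a\,(2)&Q_3\to x\,(1)&Q_1\to y\,(3)&q^5\\
3&Q_2\to a\,(2)&Q_1\to b\,(3)&Q_3\to z\,(1)&&1\\
4&t\to x\,(2)&Q_2\to a\,(2)&Q_1\to b\,(3)&&q^4\\
5&t\to x\,(1)&Q_2\to a\,(2)&Q_1\to b\,(3)&&q^3\\
6&Q_2\to a\,(2)&Q_3\to b\,(2)&Q_1\to x\,(1)&&1\\
7&t\to a\,(2)&Q_2\to b\,(1)&Q_1\to z\,(4)&&q\\
8&t\to b\,(2)&Q_2\to a\,(1)&Q_1\to z\,(3)&&q^3\\
9&Q_3\to x\,(1)&S\to a\,(2)&Q_1\to b\,(1)&&1\\
10&t\to a\,(2)&Q_1\to b\,(1)&&&1\\
11&t\to b\,(1)&Q_3\to x\,(2)&Q_2\to a\,(2)&Q_1\to z\,(4)&q^4\\
12&t\to a\,(1)&Q_2\to y\,(3)&Q_3\to b\,(1)&Q_1\to z\,(3)&q^6\\
13&Q_2\to a\,(2)&Q_3\to b\,(3)&Q_1\to x\,(1)&&1\\
14&Q_2\to a\,(2)&Q_1\to b\,(1)&Q_3\to x\,(4)&&1\\
\bottomrule
\end{array}
$$}%
In line $i$ the bound is $q^{d_i-6}$, as required.
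\end{proof}

\end{document}
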